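\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts}
\title[Discrete orderings and faithful actions]{Discrete orderings and the faithful action of automorphisms on the space of orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\mP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}
\begin{abstract}
We give a short proof, from the definitions, of Koberda's theorem that the automorphism group of a finitely generated, residually torsion--free nilpotent group acts faithfully on its space of left--invariant orderings. Such a group, if nontrivial, is bi--orderable and maps onto $\bZ$. A known construction makes each element which maps to $1$ the least positive element of some left--invariant ordering, and these elements generate the group.
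\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Our aim in this note is to deduce the main theorem of Koberda's article \cite{K} from a single explicit family of orderings.

Let $G$ be a group. A total ordering of $G$ is {\bf left--invariant} if left multiplication preserves it, and {\bf bi--invariant} if right multiplication does as well. We call $G$ {\bf bi--orderable} if it has a bi--invariant ordering. A {\bf positive cone} is a subset $\mP\subset G\setminus\{1\}$ such that:
\begin{enumerate}
\item
for each $g\neq 1$, exactly one of $g$ and $g^{-1}$ lies in $\mP$;
\item
$\mP$ is closed under multiplication.
\end{enumerate}
The rule $g<h\iff g^{-1}h\in\mP$ identifies positive cones with left--invariant orderings, and conjugation--invariant positive cones with bi--invariant orderings.

The positive cones form a subspace $LO(G)$ of the product space $\{0,1\}^G$. An automorphism $\phi$ acts on it by the homeomorphism $\mP\mapsto\phi(\mP)$, which gives a homomorphism
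\[\psi_a:\Aut(G)\to\Homeo(LO(G)).\]
(In \cite{K} orderings are pulled back instead. This replaces $\phi$ by $\phi^{-1}$ and does not affect injectivity.) We say that $G$ is {\bf residually torsion--free nilpotent} if each $g\neq 1$ has nontrivial image in a torsion--free nilpotent quotient of $G$. The result to be proved is the following:

\begin{thm}[{\cite[Theorem 1.1]{K}}]\label{t:main}
The homomorphism $\psi_a$ is injective for every finitely generated, residually torsion--free nilpotent group $G$.
\end{thm}

It is classical that a nontrivial group of this kind is bi--orderable and maps onto $\bZ$, and we include a proof in Section \ref{s:nilp}. Nothing else about $G$ is needed. In Section \ref{s:discrete} we show:

\begin{thm}\label{t:general}
If $G$ is bi--orderable and there is a surjective homomorphism $\chi:G\to\bZ$, then $\psi_a$ is injective.
\end{thm}

We know of three earlier proofs of Theorem \ref{t:main}. Koberda first treats $\bZ^n$ using flags of rational subspaces. When $\phi$ acts trivially on the torsion--free abelianization, he uses the lower central series to find a copy of $\bZ^2$ in a nilpotent quotient on which $\phi$ acts nontrivially, and then applies Rhemtulla's theorem on extending orderings \cite{Rh}. Morris \cite[Sections 4 and 5]{M} generalizes the result to abstract commensurators, using Rhemtulla's theorem together with isolators and convex jumps. Clay and Zabanfahm \cite[Section 2]{CZ} compute the kernel of $\psi_a$ for all bi--orderable groups. They use that the isolator of a cyclic subgroup is convex in some left--invariant ordering (compare \cite{ADS}), and then analyze the automorphisms for which every $g$ has a positive power in common with its image.

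The proof below needs no extension theorem, no theory of isolators or convex subgroups, and no division into cases according to $\phi$. The orderings it uses do not depend on $\phi$, and finitely many of them suffice when $G$ is finitely generated. We end with this refinement and with some examples.

\section{Acknowledgements}
Two ingredients of Section \ref{s:discrete} are due to others. The ordering in Lemma \ref{l:least} is that of Linnell, Rhemtulla and Rolfsen \cite[Lemma 3.4]{LRR}, in different notation. The observation that $\psi_a$ is injective when least positive elements generate $G$ is \cite[Proposition 3.1]{CZ}, where it is applied to braid groups.

The closest earlier argument is the proof of \cite[Theorem 1.3]{CZ}, on extensions $1\to K\to G\to\bZ\to 1$. That theorem assumes that $\Aut(K)$ acts faithfully on $LO(K)$. The assumption reduces the problem to automorphisms fixing $K$ pointwise, which are then handled by the ordering of \cite{LRR} for one lift $t$ of $1\in\bZ$. The contribution of the present note is to notice that in a bi--orderable group every lift can be used. Since the lifts generate $G$, no faithfulness statement about $K$ is required.

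\section{Nilpotent groups}\label{s:nilp}
The statements and arguments of this section are standard, and are given to keep the proof self--contained. The computation with centers goes back to Mal'cev.

\begin{lemma}\label{l:nilp}
Let $N$ be a nontrivial, finitely generated nilpotent group whose center $C$ is torsion--free. Then $N$ is bi--orderable and maps onto $\bZ$.
\end{lemma}
\begin{proof}
The group $C$ embeds in the vector space $C\otimes\bQ$, so we may order it lexicographically with respect to an ordered basis. If $N=C$ then $N$ is free abelian of positive rank, and we are done. Otherwise we use induction on the nilpotency class.

The center of $N/C$ is torsion--free. Indeed, suppose that $xC$ is central in $N/C$ and that $x^m\in C$ with $m>0$. For any $y\in N$ we have $yxy^{-1}=cx$ with $c\in C$. Taking $m$th powers gives $x^m=c^mx^m$, so $c=1$. Thus $x\in C$.

By induction, $N/C$ has a bi--invariant ordering and maps onto $\bZ$. Hence $N$ maps onto $\bZ$. The elements of $N$ with positive image in $N/C$, together with the positive elements of $C$, form a positive cone. It is conjugation--invariant because the cone of $N/C$ is and $C$ is central.
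\end{proof}

\begin{prop}\label{p:classical}
A nontrivial, finitely generated, residually torsion--free nilpotent group $G$ is bi--orderable and maps onto $\bZ$.
\end{prop}
\begin{proof}
Since $G$ is countable, it has nontrivial torsion--free nilpotent quotients $N_1,N_2,\ldots$ such that $G\to\prod_i N_i$ is injective. Lemma \ref{l:nilp} gives each $N_i$ a bi--invariant ordering. Comparing sequences at the first coordinate where they differ gives a bi--invariant ordering of the product, and so of $G$. Finally, $G$ maps onto $N_1$, which maps onto $\bZ$.
\end{proof}

\section{Discrete orderings and automorphisms}\label{s:discrete}
We now prove both theorems. Fix a bi--invariant ordering $<$ of $G$ and a surjective homomorphism $\chi:G\to\bZ$. By bi--invariance, inversion reverses inequalities, and inequalities can be multiplied: if $a\geq b$ and $c\geq d$ then $ac\geq bc\geq bd$, with $ac=bd$ only when $a=b$ and $c=d$.

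A left--invariant ordering is called {\bf discrete} if it has a least positive element.

\begin{lemma}\label{l:least}
Let $t\in G$ satisfy $\chi(t)=1$. Then
\[\mP_t=\{g\in G\mid g>t^{\chi(g)}\}\cup\{t^n\mid n>0\}\]
is the positive cone of a discrete ordering whose least positive element is $t$.
\end{lemma}
\begin{proof}
Since $\chi(t^n)=n$, we have $g=t^{\chi(g)}$ precisely when $g\in\langle t\rangle$. Thus $\mP_t$ meets the infinite cyclic group $\langle t\rangle$ exactly in the positive powers of $t$. If $g\notin\langle t\rangle$, then $g\in\mP_t$ means $g>t^{\chi(g)}$, while $g^{-1}\in\mP_t$ means $g<t^{\chi(g)}$, and exactly one of these holds. So $1\notin\mP_t$ and axiom (1) is satisfied.

Let $g,h\in\mP_t$. Multiplying $g\geq t^{\chi(g)}$ by $h\geq t^{\chi(h)}$ gives $gh\geq t^{\chi(gh)}$. This inequality is strict unless $g$ and $h$ are both positive powers of $t$, in which case so is $gh$. This proves axiom (2).

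Finally, let $g\in\mP_t$ with $g\neq t$. Either $g=t^n$ with $n\geq 2$, or $g>t^{\chi(g)}$ and hence $t^{-1}g>t^{\chi(g)-1}=t^{\chi(t^{-1}g)}$. In both cases $t^{-1}g\in\mP_t$, which says that $t$ precedes $g$ in the ordering defined by $\mP_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $\phi\in\ker\psi_a$. An automorphism which preserves a discrete ordering fixes its least positive element, so $\phi$ fixes every element of $\chi^{-1}(1)$ by Lemma \ref{l:least}. Choose one such element $t$. For any $g\in G$, the element $gt^{1-\chi(g)}$ also lies in $\chi^{-1}(1)$. Since $\phi$ fixes both it and $t$, we have $\phi(g)=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $G$ is trivial then so is $\Aut(G)$. Otherwise Theorem \ref{t:general} applies, by Proposition \ref{p:classical}.
\end{proof}

\section{Closing remarks and examples}
Suppose that the group in Theorem \ref{t:general} is generated by $g_1,\ldots,g_d$. Choose $t_0\in\chi^{-1}(1)$ and put $t_i=g_it_0^{1-\chi(g_i)}$. The proof shows that every nontrivial automorphism moves one of the $d+1$ orderings $\mP_{t_0},\ldots,\mP_{t_d}$.

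For an illustration, order $\bZ^2$ lexicographically and let $\chi(a,b)=a$. If $t=(1,k)$, then $\mP_t$ consists of the lattice points above the line $b=ka$ and the positive multiples of $t$. A matrix in $GL_2(\bZ)$ which preserves the cones for $k=0$ and $k=1$ fixes $(1,0)$ and $(1,1)$, and so is the identity.

Every nontrivial, finitely generated bi--orderable group maps onto $\bZ$ (see \cite{CR}). Theorem \ref{t:general} therefore also gives the finitely generated case of the theorem of Clay and Zabanfahm. It does not recover their result for groups with no map onto $\bZ$, nor the results on commensurators in \cite{CZ} and \cite{M}.

Neither hypothesis of Theorem \ref{t:general} can be dropped. As Morris points out in \cite{M}, the bi--orderable group $\bQ$ has two orderings and infinitely many automorphisms. Koberda's example in \cite{K}, the Klein bottle group, maps onto $\bZ$, but it has four left--invariant orderings and infinitely many automorphisms.

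\begin{thebibliography}{9}
\bibitem{ADS}Yago Antol\'in, Warren Dicks and Zoran \v{S}uni\'c. Left relatively convex subgroups. arXiv:1503.01736, 2015.
\bibitem{CR}Adam Clay and Dale Rolfsen. {\it Ordered groups and topology}. Graduate Studies in Mathematics, 176. American Mathematical Society, 2016.
\bibitem{CZ}Adam Clay and Sina Zabanfahm. Automorphisms acting on the left-orderings of a bi-orderable group. {\it New York J. Math.} 23, 67--82, 2017. Numbering as in arXiv:1610.07223.
\bibitem{K}Thomas Koberda. Faithful actions of automorphisms on the space of orderings of a group. {\it New York J. Math.} 17, 783--798, 2011.
\bibitem{LRR}Peter A. Linnell, Akbar H. Rhemtulla and Dale P. O. Rolfsen. Discretely ordered groups. {\it Algebra Number Theory} 3, no. 7, 797--807, 2009.
\bibitem{M}Dave Witte Morris. The space of bi-invariant orders on a nilpotent group. {\it New York J. Math.} 18, 261--273, 2012.
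\bibitem{Rh}Akbar H. Rhemtulla. Right-ordered groups. {\it Canad. J. Math.} 24, 891--895, 1972.
\end{thebibliography}
\end{document}
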